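\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
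\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Compact Lie group symmetries of quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group that acts on a quantum spin chain by locality preserving automorphisms can be made on-site, after adding ancillas, exactly when its anomaly vanishes. We solve the corresponding problem for all compact Lie groups. The statement known for finite groups fails for every group of positive dimension. We introduce a second invariant, the rank of a transfer matrix of characters, and prove that a symmetry can be made on-site if and only if its anomaly vanishes and its rank is one. We also show that the anomalies which occur are precisely the torsion classes in $\h^4(BG,\Z)$, and we prove a converse of the Lieb--Schultz--Mattis theorem for Lie groups.
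\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A symmetry of a lattice system may preserve locality without acting on each spin separately. Those that do act on each spin separately are called \emph{on-site}, and they are the ones to which the usual lattice gauging procedure applies. It is therefore a basic problem to decide which symmetries can be made on-site by adding auxiliary spins (\emph{ancillas}) and conjugating with a quantum circuit of finite depth. We call such symmetries \emph{stably on-site}.

For spin chains, a first obstruction was found by Chen, Liu, and Wen \cite{CLW} and by Else and Nayak \cite{EN}. It is the \emph{anomaly} $\omega(\alpha)\in \h^3(G,\mathrm{U}(1))$ of an action $\alpha$ of a group $G$. Kapustin and Sopenko gave a rigorous construction that includes Lie groups, and proved a Lieb--Schultz--Mattis theorem: the anomaly excludes invariant gapped ground states \cite{KS}. For \emph{finite} groups there is no other obstruction. Seifnashri and Shirley showed that anomaly-free symmetries are stably on-site \cite{SS}, and Bols, De Roeck, De Wilde, and Carvalho showed that the anomaly classifies symmetries up to stable equivalence \cite{BDDC}. In two space dimensions, further obstructions appear already for finite groups \cite{SZJL,TLE}.

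Continuous symmetries are the ones that matter for chiral gauge theories, where disentangling circuits have been constructed using infinite-dimensional rotor spaces \cite{TPF}. The results for finite groups rely on ancillas carrying the regular representation, which is infinite-dimensional for a Lie group of positive dimension. To our knowledge, it has remained open what happens for such groups when spins and ancillas are finite-dimensional.

A familiar example (compare \cite{LG}) shows what can go wrong. Let $t\in\mathrm{U}(1)$ act on a chain of qubits by
\begin{equation}\label{eq:walls}
t^{Q},\qquad Q=\sum_{n}\tfrac12\,(1-\sigma^z_n\sigma^z_{n+1}),
\end{equation}
so that the charge counts domain walls. This symmetry fixes a product state and is anomaly-free. On a ring with $L$ sites its character is
\[
\tr\begin{pmatrix}1&t\\t&1\end{pmatrix}^{L}=(1+t)^L+(1-t)^L,
\]
whereas the character of a translation invariant on-site symmetry is a single $L$-th power. For a finite group, an ancilla with the regular representation would hide the difference, since its character vanishes away from the identity. For a connected group, no character vanishes on an open set.

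The first goal of this paper is to show that this phenomenon and the anomaly are the only obstructions. Section~\ref{sec:symmetries} fixes the setting. In Section~\ref{sec:cuts} we bring every symmetry $\alpha$ of a compact Lie group $G$ into a normal form. It consists of finite $G$-sets $X_j$, placed along the chain, and of twisted $G$-equivariant vector bundles over $X_j\times X_{j+1}$. The characters of these bundles are matrices $T_j(g)$, for $g$ in the identity component of $G$. In Section~\ref{sec:rank} we define the \emph{rank} $\rk(\alpha)\geq 1$ as the rank of long products of these matrices. The following result is proved as Theorem~\ref{thm:criterion}.

\begin{maintheorem}\label{main:A}
Let $G$ be a compact Lie group. A symmetry $\alpha$ of a spin chain is stably on-site if and only if
\[
\omega(\alpha)=0\qquad\text{and}\qquad \rk(\alpha)=1 .
\]
\end{maintheorem}

We do not assume translation invariance, and $G$ need not be connected. For finite groups the rank is always one, and we recover the result of \cite{SS,BDDC}. For connected groups the anomaly always vanishes. If the symmetry is also periodic, the criterion can be read off from its characters on rings (Corollary~\ref{cor:rings}).

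The second goal concerns the commutative monoid $\Sym(G)$ of stable equivalence classes of symmetries. We show in Proposition~\ref{prop:examples} that the rank is non-trivial whenever it can be.

\begin{maintheorem}\label{main:B}
Every compact Lie group of positive dimension has infinitely many anomaly-free, translation invariant symmetries that are pairwise stably inequivalent and not stably on-site.
\end{maintheorem}

Together, the two theorems determine how far the classification of \cite{BDDC} extends; see Corollary~\ref{cor:units}.

\begin{maincorollary}\label{main:C}
The invertible elements of $\Sym(G)$ are the classes of rank one, and they are distinguished by their anomalies. The anomaly is injective on $\Sym(G)$ if and only if $G$ is finite.
\end{maincorollary}

The third goal is to determine what the anomaly alone controls. For a compact Lie group it is a class in $\h^4(BG,\Z)$. It is known that finite-dimensional spins cannot carry every class \cite{KS,Liu}, and we find the exact range. We also prove a converse of the Lieb--Schultz--Mattis theorem. For finite groups this converse was deduced in \cite{SS} from the on-site form, an argument that is unavailable here because of Theorem~\ref{main:B}. The next result summarizes Theorems~\ref{thm:range} and~\ref{thm:states}.

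\begin{maintheorem}\label{main:D}
Let $G$ be a compact Lie group.
\begin{enumerate}[(i)]
\item A class in $\h^4(BG,\Z)$ is the anomaly of a symmetry if and only if it is torsion.
\item A symmetry is anomaly-free if and only if, after adding ancillas, it has an invariant short-range entangled state.
\end{enumerate}
\end{maintheorem}

Several ingredients have earlier sources. The decomposition of a chain along finite-dimensional subalgebras goes back to Schumacher and Werner \cite{SW} and to Bravyi and Vyalyi \cite{BV}. Finite $G$-sets over which the anomaly is trivialized appear, for finite groups, in the classification of phases in \cite{GLM}. Our character matrices are analogous to the matrices of polynomials used to classify Markov chains \cite{PT}. We only treat automorphisms of finite range, and we do not give complete invariants for the non-invertible elements of $\Sym(G)$.

\section{Symmetries of spin chains}\label{sec:symmetries}

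In this section we collect the definitions and recall the anomaly. Throughout, $G$ is a compact Lie group with identity component $G_0$, and $\T:=\mathrm{U}(1)$. Hilbert spaces are non-zero and finite-dimensional unless we say otherwise.

\subsection{Stable equivalence}

A \emph{spin chain} is a sequence $(\cH_n)_{n\in\Z}$ of Hilbert spaces of bounded dimension. Its algebra of local observables is the algebraic tensor product $\cA=\bigotimes_n\End(\cH_n)$. For $I\subseteq\Z$ we write $\cA_I$ for the subalgebra of the sites in $I$, and for finite $I$ we put $\cH_I:=\bigotimes_{n\in I}\cH_n$. A $*$-isomorphism $\Phi\colon\cA\to\cB$ has \emph{range} $r$ if
\[
\Phi(\cA_n)\subseteq\cB_{[n-r,n+r]}\quad\text{and}\quad \Phi^{-1}(\cB_n)\subseteq\cA_{[n-r,n+r]}
\]
for all $n$. It is \emph{local} if it has some range.

\begin{definition}
A \emph{symmetry} is an action $\alpha$ of $G$ on a spin chain $\cA$ by automorphisms of a common range, such that $g\mapsto\alpha_g(a)$ is continuous for every $a\in\cA$. It is \emph{on-site} if $\alpha_g(\cA_n)=\cA_n$ for all $g$ and $n$.
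\end{definition}

Two symmetries can be stacked, giving a symmetry $\alpha\otimes\beta$ of $\cA\otimes\cB$.

\begin{definition}
Two symmetries $\alpha$ and $\beta$ are \emph{stably equivalent} if there exist on-site symmetries $\gamma$ and $\gamma'$ such that $\alpha\otimes\gamma$ and $\beta\otimes\gamma'$ are conjugate by a local isomorphism. A symmetry is \emph{stably on-site} if it is stably equivalent to an on-site one.
\end{definition}

The stable equivalence classes form a commutative monoid $\Sym(G)$ under stacking. Its unit is the class of the on-site symmetries.

\begin{remark}
Using circuits of finite depth instead of local isomorphisms gives the same relation, by an argument of \cite{ANW}. Suppose $\Phi\colon\cA\to\cB$ conjugates $\alpha$ to $\beta$. The unitaries in $\cA\otimes\cB$ that swap $\cA_n\otimes1$ with $1\otimes\Phi(\cA_n)$ commute and have supports of bounded size. Hence they form a circuit of finite depth, and this circuit conjugates $\alpha\otimes\id$ to $\id\otimes\beta$.
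\end{remark}

\subsection{Twisted bundles}

Let $X$ be a finite $G$-set. Actions are continuous, so $G_0$ acts trivially on $X$. An \emph{$n$-cochain on $X$} is a Borel function $G^n\times X\to\T$. The coboundary of a 2-cochain is
\[
\delta c(g,h,k;x)=\frac{c(h,k;x)\,c(g,hk;x)}{c(g,h;kx)\,c(gh,k;x)},
\]
and similarly in the other degrees. When $X$ is a point we obtain the Borel cohomology $\h^n(G,\T)$, and $\h^3(G,\T)\cong\h^4(BG,\Z)$. The facts we need about these groups are stated in Appendix~\ref{sec:borel}.

\begin{definition}
Let $c$ be a 2-cochain on $X$. A \emph{$c$-bundle} $N$ consists of Hilbert spaces $N(x)$, for $x\in X$, and of unitaries $u_g(x)\colon N(x)\to N(gx)$, Borel in $g$, such that
\[
u_g(hx)\,u_h(x)=c(g,h;x)\,u_{gh}(x).
\]
Its \emph{character} is $\chi_N(g;x):=\tr u_g(x)$, defined whenever $gx=x$.
\end{definition}

If a $c$-bundle exists, then associativity gives $\delta c=1$. Tensor products of bundles multiply the cocycles, and duals invert them. If the cocycle of a bundle $H$ over $X\times Y$ is pulled back from $X$, then $x\mapsto\bigoplus_yH(x,y)$ is a bundle over $X$ with that cocycle. A bundle over a point with cocycle $1$ is a continuous unitary representation of $G$. The following lemma is proved in Appendix~\ref{sec:borel}.

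\begin{lemma}\label{lem:bundles}
\begin{enumerate}[(a)]
\item Two $c$-bundles with the same character are unitarily isomorphic.
\item For every $m$ there is a number $D$ with the following property: for every 2-cocycle $c$ on a $G$-set with at most $m$ elements, there is a $c$-bundle all of whose fibres have dimension $D$.
\end{enumerate}
\end{lemma}

\subsection{The anomaly}

We recall the construction of \cite{EN,KS}, with all choices made Borel. A \emph{restriction} of a symmetry $\alpha$ is a Borel family of automorphisms $\tilde\alpha_g$ such that, for some integers $a\leq b$ and all $g$,
\[
\tilde\alpha_g=\id\ \text{ on }\cA_{<a}\qquad\text{and}\qquad\tilde\alpha_g=\alpha_g\ \text{ on }\cA_{\geq b}.
\]
Restrictions exist by Proposition~\ref{prop:normal} below. The automorphism $\tilde\alpha_g\tilde\alpha_h\tilde\alpha_{gh}^{-1}$ is the identity outside a fixed finite interval. Hence it equals $\Ad(w_{g,h})$ for unitaries $w_{g,h}$ supported in that interval, which can be chosen Borel in $(g,h)$. Associativity gives a 3-cocycle $\omega$ with
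\begin{equation}\label{eq:anomaly}
\tilde\alpha_g(w_{h,k})\,w_{g,hk}=\omega(g,h,k)\,w_{g,h}\,w_{gh,k}.
\end{equation}
Its class $\omega(\alpha)\in\h^3(G,\T)$ is the \emph{anomaly} of $\alpha$.

\begin{lemma}\label{lem:anomaly}
The anomaly is independent of all choices and defines a homomorphism of monoids $\Sym(G)\to\h^3(G,\T)$.
\end{lemma}

\begin{proof}
Changing the phases of $w$ changes $\omega$ by a coboundary. Any other restriction has the form $\Ad(b_g)\tilde\alpha_g$, with a Borel family of unitaries $b_g$ supported in a fixed finite interval. For it we may take the unitaries $b_g\tilde\alpha_g(b_h)w_{g,h}b_{gh}^*$, which give the same $\omega$ in \eqref{eq:anomaly}. Conjugation by local isomorphisms and stacking both take restrictions to restrictions. Finally, an on-site symmetry has a restriction with $w=1$.
\end{proof}

\section{A normal form for symmetries}\label{sec:cuts}

A symmetry usually does not preserve the algebra of a half-line. It does preserve a slightly larger algebra, which may have a non-trivial centre. In this section we use these centres to describe the chain in terms of classical labels and of Hilbert spaces that link neighbouring labels.

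\subsection{Cuts}

\begin{definition}
A \emph{cut} of $\cA$ at $n$ of width $s$ is a $*$-subalgebra $P$ with
\[
\cA_{<n-s}\subseteq P\subseteq\cA_{<n+s}.
\]
A \emph{system of cuts} is a sequence $(P_j)_{j\in\Z}$ of cuts of a common width $s$, at positions $n_j$, such that the gaps $n_{j+1}-n_j$ are bounded and larger than $2s$.
\end{definition}

Let $(P_j)$ be a system of cuts. Expanding in matrix units of $\cA_{<n_j-s}$ shows that $P_j=\cA_{<n_j-s}\otimes C_j$ for a unital $*$-subalgebra $C_j\subseteq\cA_{[n_j-s,n_j+s)}$. Let $X_j$ be the set of minimal central projections of $P_j$. We call its elements \emph{labels}. Then
\[
\cH_{[n_j-s,n_j+s)}=\bigoplus_{x\in X_j}L_j(x)\otimes M_j(x),\qquad C_j=\bigoplus_{x\in X_j}\End(L_j(x))\otimes1 .
\]
For $x\in X_j$ and $y\in X_{j+1}$ we define the \emph{link space}
\begin{equation}\label{eq:link}
H_j(x,y):=M_j(x)\otimes\cH_{[n_j+s,\,n_{j+1}-s)}\otimes L_{j+1}(y).
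\end{equation}
The numbers $|X_j|$ and the dimensions of the link spaces are bounded. For $i<k$ we put
\[
H_{ik}(x,y):=\bigoplus_{x=x_i,\,x_{i+1},\dots,\,x_k=y}\ \bigotimes_{j=i}^{k-1}H_j(x_j,x_{j+1}).
\]
The sum runs over all \emph{paths} of labels from $x$ to $y$, and it equals $M_i(x)\otimes\cH_{[n_i+s,n_k-s)}\otimes L_k(y)$. Writing $P_i'$ for the commutant of $P_i$ in $\cA$, we obtain
\begin{equation}\label{eq:E}
E_{ik}:=P_i'\cap P_k=\bigoplus_{x\in X_i,\ y\in X_k}\End(H_{ik}(x,y)).
\end{equation}
These algebras satisfy $\cA_{[n_i+s,n_k-s)}\subseteq E_{ik}\subseteq\cA_{[n_i-s,n_k+s)}$, so their union is $\cA$. When the window $[i,k]$ is enlarged, an element of $E_{ik}$ acts as the identity on the additional links and labels.

Given unitaries $u^j(x,y)$ on the link spaces, we write $u^{ik}$ for the direct sum, over all paths, of their tensor products. The next lemma is an operator version of the Hammersley--Clifford theorem \cite{Besag}.

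\begin{lemma}\label{lem:links}
Let $(P_j)$ and $(Q_j)$ be systems of cuts of $\cA$ and $\cB$, with link spaces $H_j$ and $K_j$. Let $\Phi\colon\cA\to\cB$ be a $*$-isomorphism with $\Phi(P_j)=Q_j$ for all $j$. Then there exist unitaries
\[
u^j(x,y)\colon H_j(x,y)\to K_j(\Phi x,\Phi y)
\]
such that $\Phi=\Ad(u^{ik})$ on $E_{ik}$ for all $i<k$. They are unique up to factors $a_j(x)\,a_{j+1}(y)^{-1}$, with functions $a_j\colon X_j\to\T$.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, there are unitaries $v^j(x,y)$ that implement $\Phi$ on $E_{j,j+1}$. The automorphism $\Ad(v^{ik})^{-1}\circ\Phi$ of $E_{ik}$ fixes the algebras $E_{j,j+1}$, for $i\leq j<k$, pointwise. In particular it fixes the centre of $E_{ik}$, so it is inner. The algebras $E_{j,j+1}$ generate all operators that are diagonal with respect to the path. Hence the automorphism is $\Ad(\varphi^{ik})$ for a $\T$-valued function $\varphi^{ik}$ of the path $(x_i,\dots,x_k)$.

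If $[i',k']\subseteq[i,k]$, then $\Ad(\varphi^{ik})$ restricts to $\Ad(\varphi^{i'k'})$ on $E_{i'k'}$. This algebra contains non-zero operators between any two paths with the same end points. Therefore
\begin{equation}\label{eq:ratio}
\varphi^{ik}/\varphi^{i'k'}\ \text{ does not depend on the labels }x_j\text{ with }i'<j<k'.
\end{equation}
We fix a label $o_j\in X_j$ for each $j$ and define
\[
\varphi_j(z,y):=\frac{\varphi^{j-1,j+1}(o_{j-1},z,y)}{\varphi^{j-1,j+1}(o_{j-1},o_j,y)} .
\]
In the path $(o_{i-1},x_i,\dots,x_k,o_{k+1})$ we replace $x_i$ by $o_i$, then $x_{i+1}$ by $o_{i+1}$, and so on. Applying \eqref{eq:ratio} at each step gives
\[
\varphi^{i-1,k+1}(o_{i-1},x_i,\dots,x_k,o_{k+1})=\mathrm{const}\cdot\varphi_k(x_k,o_{k+1})\prod_{j=i}^{k-1}\varphi_j(x_j,x_{j+1}).
\]
By \eqref{eq:ratio} again, $\varphi^{ik}$ is the last product times a function of $(x_i,x_k)$. Such a function is central in $E_{ik}$. Thus $u^j:=\varphi_j\,v^j$ has the required property.

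Any other solution has the form $\lambda_j(x,y)\,u^j(x,y)$ with phases $\lambda_j$. Since both solutions implement $\Phi$ on $E_{j-1,j+1}$, the product $\lambda_{j-1}(x,z)\lambda_j(z,y)$ is independent of $z$. Hence
\[
a_j(z):=\frac{\lambda_j(z,y)}{\lambda_j(o_j,y)}=\frac{\lambda_{j-1}(x,o_j)}{\lambda_{j-1}(x,z)}
\]
depends neither on $x$ nor on $y$, and $\lambda_j(x,y)=\lambda_j(o_j,o_{j+1})\,a_j(x)\,a_{j+1}(y)^{-1}$. The constants $\lambda_j(o_j,o_{j+1})$ can be absorbed by rescaling the $a_j$ successively, starting from $j=0$.
\end{proof}

\subsection{Invariant cuts}

Let $\alpha$ be a symmetry of range $r$. The algebra generated by $\alpha_g(\cA_{<n})$, for all $g\in G$, is an invariant cut at $n$ of width $r$. Thus systems of invariant cuts exist. For such a system, the sets $X_j$ are finite $G$-sets.

\begin{proposition}\label{prop:normal}
Let $(P_j)$ be a system of invariant cuts for $\alpha$. There exist 2-cochains $c_j$ on $X_j$ and unitaries $u_g^j(x,y)\colon H_j(x,y)\to H_j(gx,gy)$ with the following properties.
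\begin{enumerate}[(a)]
\item $\alpha_g=\Ad(u^{ik}_g)$ on $E_{ik}$, for all $i<k$.
\item $H_j$ is a bundle over $X_j\times X_{j+1}$ with cocycle $c_j(g,h;x)\,c_{j+1}(g,h;y)^{-1}$.
\item $\delta c_j(g,h,k;x)$ is independent of $j$ and $x$.
\end{enumerate}
Moreover, $\alpha$ has a restriction, and the 3-cocycle in (c) represents $\omega(\alpha)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:links} to $\Phi=\alpha_g$. The $v^j$ in its proof can be chosen Borel in $g$, and then the $u^j_g$ are Borel. This gives (a). Both $u^j_gu^j_h$ and $u^j_{gh}$ implement $\alpha_{gh}$. The uniqueness statement therefore gives (b), and its proof shows that the $c_j$ are Borel. Associativity gives $\delta c_j(g,h,k;x)=\delta c_{j+1}(g,h,k;y)$ for all $x$ and $y$, which is (c).

Since $\dim H_{-1}(x,y)=\dim H_{-1}(gx,gy)$, formula \eqref{eq:link} shows that $\dim L_0(gy)/\dim L_0(y)$ does not depend on $y$. As $g$ permutes $X_0$, this ratio is $1$. We may therefore identify the spaces $L_0(y)$ along each orbit. Let $\tilde\alpha_g$ be the identity on $\cA_{<n_0-s}$, and let it act on
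\[
\cA_{\geq n_0-s}\cap P_k=\bigoplus_{y\in X_k}\End\Big(\bigoplus_{x\in X_0}L_0(x)\otimes H_{0k}(x,y)\Big)
\]
by conjugation with $\bigoplus 1\otimes u^{0k}_g$. These definitions are compatible as $k$ grows. On $P_0'\supseteq\cA_{\geq n_0+s}$ they agree with $\alpha_g$, so $\tilde\alpha$ is a restriction. By (b), we may take for $w_{g,h}$ the function $x\mapsto c_0(g,h;(gh)^{-1}x)$, viewed as a central element of $P_0$. Then \eqref{eq:anomaly} gives $\omega=\delta c_0$.
\end{proof}

We call these data a \emph{normal form} of $\alpha$. Every subsequence of $(P_j)$ with bounded gaps is again a system of invariant cuts, whose link spaces and unitaries are the appropriate $H_{ik}$ and $u^{ik}_g$.

\begin{remark}\label{rem:free}
Suppose $\omega(\alpha)=0$. Then $\delta c_j=\delta b$ for a 2-cochain $b$ on a point. Replacing every $c_j$ by $c_j/b$ preserves (b), so we may assume that all $c_j$ are cocycles. By Lemma~\ref{lem:bundles}\,(b), there are then $c_j$-bundles $N_j$ over $X_j$ whose fibres all have the same dimension $D$, independent of $j$.
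\end{remark}

The following example reverses the construction. For finite groups, it contains the standard anomalous symmetries of \cite{CLW,EN}.

\begin{example}\label{ex:model}
Let $c$ be a 2-cochain on a finite $G$-set $X$ such that $\delta c$ is independent of $x$. Let $H$ be a bundle over $X\times X$ with cocycle $c(g,h;x)c(g,h;y)^{-1}$ and with all fibres equal to $\C^m$. Consider the chain with $\cH_n=\C^X\otimes\C^m$. We regard the first factor as a label $x_n$ and the second as the link space $H(x_n,x_{n+1})$. Let $P_n$ be generated by $\cA_{<n}$ and by the functions of $x_n$. Then \eqref{eq:E} holds, and we define $\alpha_g:=\Ad(u_g^{ik})$ on $E_{ik}$.

The cocycle of $u^{ik}$ depends only on the end labels, so $\alpha$ is an action. It is Borel on each $E_{ik}$, hence continuous. It has range $1$ because $\cA_n\subseteq E_{n-1,n+1}\subseteq\cA_{[n-1,n+1]}$. The algebras $P_{3j}$ form a system of invariant cuts of width $1$. Thus $\alpha$ is a translation invariant symmetry with anomaly $[\delta c]$.
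\end{example}

\subsection{Regrouping}

If the link spaces factorize, then the labels can be absorbed into new sites.

\begin{lemma}\label{lem:regroup}
Let $(P_j)$ be a system of cuts of $\cA$, and suppose we are given unitary isomorphisms
\[
H_j(x,y)\cong R_j(x)\otimes S_j(y).
\]
Let $\cB$ be the chain with the Hilbert space $K_j:=\bigoplus_{x\in X_j}S_{j-1}(x)\otimes R_j(x)$ at the site $n_j$, and with $\C$ at all other sites. Then the given isomorphisms induce a local isomorphism $\Phi\colon\cA\to\cB$.

Suppose in addition that the $H_j$ belong to a normal form of $\alpha$, that $R_j$ is a $c_j$-bundle, that $S_j$ is a $c_{j+1}^{-1}$-bundle, and that the given isomorphisms are isomorphisms of bundles. Then $\Phi$ conjugates $\alpha$ to an on-site symmetry.
\end{lemma}

\begin{proof}
Collecting the factors that depend on the same label, we obtain
\[
H_{ik}(x,y)\cong R_i(x)\otimes K_{i+1}\otimes\dots\otimes K_{k-1}\otimes S_{k-1}(y).
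\]
We let $E_{ik}$ act on $K_i\otimes\dots\otimes K_k$, diagonally in the end labels $x$ and $y$, and as the identity on the factors $S_{i-1}(x)$ and $R_k(y)$. These embeddings are compatible with enlarging the window. The image of $E_{ik}$ lies between $\End(K_{i+1}\otimes\dots\otimes K_{k-1})$ and $\End(K_i\otimes\dots\otimes K_k)$. Hence the embeddings define a local isomorphism.

Under the additional assumptions, the cocycles of $S_{j-1}$ and $R_j$ cancel, so that $K_j$ is a representation of $G$. On the image of $E_{ik}$, conjugation by the representation $K_i\otimes\dots\otimes K_k$ is conjugation by $u_g^{ik}$.
\end{proof}

\section{The rank of a symmetry}\label{sec:rank}

In this section we extract a number from the normal form and prove that it is a stable invariant. We then compute it in examples.

\subsection{Character matrices}

An element $g\in G_0$ fixes all labels. Given a normal form, we can therefore define the \emph{character matrices}
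\[
T_j(g):=\big(\tr u^j_g(x,y)\big)_{x\in X_j,\ y\in X_{j+1}} .
\]
The product $T_{ik}(g):=T_i(g)\cdots T_{k-1}(g)$ has the entries $\tr u^{ik}_g(x,y)$. By Lemma~\ref{lem:links}, another choice of the unitaries multiplies $T_{ik}(g)$ on both sides by invertible diagonal matrices. Hence
\[
\rho_{ik}:=\max_{g\in G_0}\ \operatorname{rank}T_{ik}(g)
\]
depends only on $\alpha$ and on the system of cuts. It does not increase when the window $[i,k]$ is enlarged. At $g=1$ we may take $u^j_1=\id$. Then $T_{ik}(1)$ is the matrix of the dimensions of the spaces $H_{ik}(x,y)$, which has rank one by \eqref{eq:link}. In particular, $\rho_{ik}\geq1$.

\begin{lemma}\label{lem:generic}
The set of all $g\in G_0$ with $\operatorname{rank}T_{ik}(g)=\rho_{ik}$ is open and dense.
\end{lemma}

\begin{proof}
The action of $G$ on each algebra $E_{i'k'}$ is a continuous homomorphism of Lie groups, and so it is real analytic. Near any point of $G_0$ we may therefore choose finitely many of the unitaries $v^j$ in the proof of Lemma~\ref{lem:links} analytically in $g$. Then the corresponding $\varphi_j$ are analytic, and so is $T_{ik}$. Thus the set $Z$ on which the rank is smaller than $\rho_{ik}$ is locally the zero set of analytic functions. It is closed, and its interior is closed by the identity theorem. Since $G_0$ is connected and $Z\neq G_0$, the interior is empty.
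\end{proof}

\begin{definition}
The \emph{rank} of the symmetry $\alpha$ is
\[
\rk(\alpha):=\min_{\ell\geq1}\ \max_{j\in\Z}\ \rho_{j,j+\ell} .
\]
\end{definition}

\begin{proposition}\label{prop:rank}
The rank does not depend on the system of invariant cuts, and it is invariant under stable equivalence. On-site symmetries have rank one, and
\begin{equation}\label{eq:stack}
\max\{\rk(\alpha),\rk(\beta)\}\leq\rk(\alpha\otimes\beta)\leq\rk(\alpha)\rk(\beta).
\end{equation}
\end{proposition}

\begin{proof}
Passing to a subsequence of the cuts with bounded gaps does not change the rank. Indeed, every sufficiently long window of either system contains a window of the other of any prescribed length. Any two systems have subsequences that alternate along the chain, with bounded gaps larger than twice both widths. The union of these subsequences is a system of invariant cuts, so the two systems give the same rank.

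Let $\Phi$ be a local isomorphism that conjugates $\alpha$ to $\beta$. It takes a system of invariant cuts with sufficiently large gaps to another one. By Lemma~\ref{lem:links} it is implemented by unitaries between the link spaces. Conjugating the $u^j_g$ by these unitaries gives a normal form of $\beta$ with the same character matrices. Hence $\rk(\alpha)=\rk(\beta)$.

For a stack $\alpha\otimes\beta$ we use the tensor products of invariant cuts at common positions. The character matrices are then Kronecker products. Two open dense subsets of $G_0$ intersect, so Lemma~\ref{lem:generic} gives
\begin{equation}\label{eq:mult}
\rho_{ik}(\alpha\otimes\beta)=\rho_{ik}(\alpha)\,\rho_{ik}(\beta).
\end{equation}
This implies \eqref{eq:stack}. For an on-site symmetry, the algebras $\cA_{<n}$ are invariant cuts with a single label, so the rank is one. By \eqref{eq:stack}, stacking with an on-site symmetry does not change the rank.
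\end{proof}

\subsection{Symmetries of higher rank}

\begin{proposition}\label{prop:examples}
If $\dim G>0$, then there is a translation invariant symmetry $\alpha$ such that $\omega(\alpha^{\otimes n})=0$ and $\rk(\alpha^{\otimes n})=2^n$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Choose a unitary representation $V$ of $G$ that is non-trivial on $G_0$. Let $m$ be its dimension and $\chi$ its character. We apply Example~\ref{ex:model} to the trivial $G$-set $X=\{0,1\}$ and to $c=1$. We let $H(x,y)$ be $V$ for $x\neq y$, and the trivial representation $\C^m$ for $x=y$. The anomaly vanishes, and the character matrices are powers of
\[
\begin{pmatrix}m&\chi(g)\\ \chi(g)&m\end{pmatrix}.
\]
If the determinant $m^2-\chi^2$ vanished on $G_0$, then $\chi=m$ on $G_0$ by connectedness, and $G_0$ would act trivially on $V$. Hence $\rho_{ik}=2$ for all windows, and \eqref{eq:mult} gives the claim.
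\end{proof}

Together with Proposition~\ref{prop:rank}, this proves Theorem~\ref{main:B}. For the defining representation of $G=\T$ we obtain the symmetry \eqref{eq:walls}.

\begin{remark}
On a large ring, the symmetry \eqref{eq:walls} cannot be disentangled even by a non-local unitary. The character of a representation of $\T$ of dimension at most $d$ is a Laurent polynomial without zeros in $0<|t|<1/d$, because its lowest term dominates there. The same holds for products of such characters. On the other hand, $(1+t)^L+(1-t)^L$ vanishes at $t=\mathrm{i}\tan(\pi/2L)$. Thus, for large $L$, no multiple of this polynomial is the character of an on-site symmetry with sites of dimension at most $d$.
\end{remark}

\section{Disentangling}\label{sec:disentangling}

We now prove that the anomaly and the rank are the only obstructions to making a symmetry on-site. Afterwards we determine the range and the meaning of the anomaly.

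\subsection{The disentangling theorem}

\begin{theorem}\label{thm:criterion}
A symmetry $\alpha$ is stably on-site if and only if $\omega(\alpha)=0$ and $\rk(\alpha)=1$.
\end{theorem}

\begin{proof}
The two conditions are necessary by Lemma~\ref{lem:anomaly} and Proposition~\ref{prop:rank}. Suppose that they hold. After passing to a subsequence of the cuts, we have a normal form in which $T_j(g)$ has rank at most one for all $j$ and all $g\in G_0$. We choose cocycles $c_j$ and bundles $N_j$ as in Remark~\ref{rem:free}. Let $F:=\C[G/G_0]$ be the permutation representation, and define
\begin{align*}
R_j(x)&:=F\otimes\bigoplus_{y}H_j(x,y)\otimes N_{j+1}(y),\\
S_j(y)&:=\bigoplus_{x}N_j(x)^*\otimes H_j(x,y),\\
V_j&:=F\otimes\bigoplus_{x,y}N_j(x)^*\otimes H_j(x,y)\otimes N_{j+1}(y).
\end{align*}
By Proposition~\ref{prop:normal}\,(b), $R_j$ is a $c_j$-bundle, $S_j$ is a $c_{j+1}^{-1}$-bundle, and $V_j$ is a representation of $G$. All dimensions are bounded in $j$. We claim that there is an isomorphism
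\begin{equation}\label{eq:factor}
H_j(x,y)\otimes V_j\cong R_j(x)\otimes S_j(y)
\end{equation}
of bundles over $X_j\times X_{j+1}$.

Both sides have the same cocycle, so by Lemma~\ref{lem:bundles}\,(a) it suffices to compare their characters. For $g\notin G_0$ both characters vanish, because that of $F$ does. For $g\in G_0$, put $T:=T_j(g)$. Let $p$ be the row vector with entries $\overline{\chi_{N_j}(g;x)}$, and let $q$ be the column vector with entries $\chi_{N_{j+1}}(g;y)$. Up to the common factor $\dim F$, the characters of the two sides of \eqref{eq:factor} are the matrices
\[
(pTq)\,T\qquad\text{and}\qquad(Tq)(pT).
\]
Since $T$ is the product of a column and a row, these matrices are equal. This proves the claim.

Let $\gamma$ be the on-site symmetry with the representation $V_j$ at the site $n_j+s$, and with $\C$ at all other sites. Then $\alpha\otimes\gamma$ has a normal form with the same labels and cocycles as $\alpha$, and with the link spaces $H_j(x,y)\otimes V_j$. By \eqref{eq:factor} and Lemma~\ref{lem:regroup}, it is conjugate to an on-site symmetry.
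\end{proof}

\begin{corollary}\label{cor:units}
A class in $\Sym(G)$ is invertible if and only if it has rank one. Two symmetries of rank one are stably equivalent if and only if their anomalies agree. The anomaly is injective on $\Sym(G)$ if and only if $G$ is finite.
\end{corollary}

\begin{proof}
An invertible class has rank one by \eqref{eq:stack}. The complex conjugate $\bar\beta$ of a symmetry $\beta$ has the conjugate normal form, and hence the same rank and the opposite anomaly. Suppose that $\alpha$ and $\beta$ have rank one and the same anomaly. Then $\alpha\otimes\bar\beta$ and $\beta\otimes\bar\beta$ are stably on-site by Theorem~\ref{thm:criterion}. Thus $\beta$ is invertible, and $\alpha$ is stably equivalent to $\beta$. If $G$ is finite, then $G_0$ is trivial and every symmetry has rank one. Otherwise, Proposition~\ref{prop:examples} applies.
\end{proof}

\begin{remark}
The rank is an obstruction only for finite-dimensional ancillas. Consider instead the ancilla $V_\infty:=L^2(G)\otimes\ell^2(\mathbb{N})$. Let $H$ be a $c$-bundle over $X$, and let $S$ be a $c$-bundle over an orbit in $X$. Then $S$ embeds into $H\otimes\bigoplus_xH(x)^*\otimes S(x)$. Hence every irreducible $c$-bundle occurs in $H\otimes V_\infty$ with infinite multiplicity, and $H\otimes V_\infty$ depends only on $c$. If $\omega(\alpha)=0$, it follows that
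\[
H_j(x,y)\otimes V_\infty\cong\big(N_j(x)\otimes V_\infty\big)\otimes N_{j+1}(y)^* .
\]
Regrouping as in Lemma~\ref{lem:regroup} then makes $\alpha$ on-site, whatever its rank.
\end{remark}

\subsection{The range of the anomaly}

\begin{theorem}\label{thm:range}
The following are equivalent for a class $\omega\in\h^3(G,\T)\cong\h^4(BG,\Z)$.
\begin{enumerate}[(i)]
\item It is the anomaly of a symmetry, which can be chosen translation invariant.
\item Its restriction to $G_0$ vanishes.
\item It is torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
The anomaly of any symmetry is represented by $\delta c_0$. Since $G_0$ fixes every label $x$, the restriction of $\delta c_0$ to $G_0$ is the coboundary of $c_0(-,-;x)$. Thus (i) implies (ii).

Conversely, assume (ii), and put $X:=G/G_0$. By Shapiro's lemma (Appendix~\ref{sec:borel}), a cocycle representing $\omega$ equals $\delta c$ for a 2-cochain $c$ on $X$. Then $c(g,h;x)c(g,h;y)^{-1}$ is a cocycle on $X\times X$. Lemma~\ref{lem:bundles}\,(b) provides a bundle for it with fibres of constant dimension, and Example~\ref{ex:model} gives (i).

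The map $BG_0\to BG$ is a finite covering, so (ii) implies (iii) by the transfer. The space $BG_0$ is simply connected, and $\pi_3(BG_0)=\pi_2(G_0)=0$. By the Hurewicz theorem, $\h_3(BG_0,\Z)=0$. Hence $\h^4(BG_0,\Z)$ is torsion-free, and (iii) implies (ii).
\end{proof}

For connected groups, the rank is therefore the only obstruction. We make it explicit for \emph{periodic} symmetries, i.e., for those that commute with the translation by some number $p$ of sites. If $L$ is a large multiple of $p$, then $\alpha_g$ induces an automorphism of the ring with $L$ sites, with the same local action \cite{SW}. This automorphism is implemented by a unitary $U_L(g)$, which is unique up to a phase. We put $Z_L(g):=|\tr U_L(g)|$.

\begin{corollary}\label{cor:rings}
Let $G$ be connected. A symmetry of period $p$ is stably on-site if and only if there are a multiple $\ell$ of $p$ and a function $\lambda\colon G\to[0,\infty)$ such that, for every $g\in G$,
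\[
Z_{N\ell}(g)=\lambda(g)^N\quad\text{for all large }N .
\]
\end{corollary}

\begin{proof}
If the condition holds for $\ell$, then it holds for all multiples of $\ell$. We may therefore take $\ell$ so large that the translates of one invariant cut by the multiples of $\ell$ form a system of cuts. Making the same choices for all $j$ in the proof of Lemma~\ref{lem:links}, we obtain unitaries $u^j_g$ and a square matrix $T(g)=T_j(g)$ that do not depend on $j$.

The Hilbert space of the ring with $N\ell$ sites is the sum, over all closed paths of length $N$, of the tensor products of the link spaces. We may take for $U_{N\ell}(g)$ the corresponding sum of tensor products of the $u^j_g$. Let $\mu_1,\dots,\mu_m$ be the non-zero eigenvalues of $T(g)$, with multiplicities. Then
\[
Z_{N\ell}(g)^2=|\tr T(g)^N|^2=\sum_{a,b=1}^m(\mu_a\overline{\mu_b})^N .
\]
Distinct geometric sequences are linearly independent, and all coefficients in this sum are positive integers. Hence the sum has the form $\lambda^{2N}$ for all large $N$ if and only if $m\leq1$. On the other hand, $m$ is the rank of $T(g)^N$ for all $N\geq|X_0|$. Thus the condition is equivalent to $\rk(\alpha)=1$, and Theorems~\ref{thm:criterion} and~\ref{thm:range} complete the proof.
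\end{proof}

\subsection{Invariant states}

A state on a spin chain is called \emph{short-range entangled} if it is the pullback of a pure product state along a local isomorphism. The ``if'' part of the next theorem is an elementary case of the Lieb--Schultz--Mattis theorem of \cite{KS}. We include its proof for our Borel version of the anomaly.

\begin{theorem}\label{thm:states}
A symmetry $\alpha$ is anomaly-free if and only if there is an on-site symmetry $\gamma$ such that $\alpha\otimes\gamma$ has an invariant short-range entangled state.
\end{theorem}

\begin{proof}
Suppose that such a state exists. By Lemma~\ref{lem:anomaly} we may assume that $\alpha$ itself fixes a pure product state $\psi$. Let $\tilde\alpha$ be a restriction. The pure state $\psi\circ\tilde\alpha_g$ agrees with $\psi$ on every site outside a fixed finite interval. It is therefore the product of $\psi$ outside this interval with a pure state on the interval. After correcting $\tilde\alpha_g$ by a Borel family of unitaries on the interval, we have $\psi\circ\tilde\alpha_g=\psi$. Now $\Ad(w_{g,h})$ preserves $\psi$, so the product vector is an eigenvector of $w_{g,h}$. We normalize the eigenvalue to $1$. Evaluating \eqref{eq:anomaly} in the state $\psi$ then gives $\omega=1$.

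Conversely, suppose $\omega(\alpha)=0$. We choose a normal form and bundles $N_j$ as in Remark~\ref{rem:free}. Then
\[
V_j:=\bigoplus_{x,y}H_j(x,y)^*\otimes N_j(x)\otimes N_{j+1}(y)^*
\]
is a representation of $G$, of dimension bounded in $j$. As in the proof of Theorem~\ref{thm:criterion}, these representations define an on-site symmetry $\gamma$ such that $\alpha\otimes\gamma$ has the link spaces $H_j(x,y)\otimes V_j$. Tensoring with the normalized identity in $H_j(x,y)\otimes H_j(x,y)^*$ defines isometries
\[
\iota_j(x,y)\colon N_j(x)\otimes N_{j+1}(y)^*\to H_j(x,y)\otimes V_j ,
\]
which form a morphism of bundles. Let $\Omega_j$ be the unit vector in the representation $\bigoplus_xN_j(x)^*\otimes N_j(x)$ obtained by normalizing the sum of the identities. It is invariant under $G$.

The dimension of $V_j$ is divisible by $D^2$. By \eqref{eq:link}, there are thus Hilbert spaces $R_j(x)$ and $S_j(y)$, of dimension at least $D$, such that
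\[
\dim\big(H_j(x,y)\otimes V_j\big)=\dim R_j(x)\cdot\dim S_j(y).
\]
We choose isometries $N_j(x)\to R_j(x)$ and $N_{j+1}(y)^*\to S_j(y)$. We then choose unitaries $H_j(x,y)\otimes V_j\cong R_j(x)\otimes S_j(y)$ under which $\iota_j(x,y)$ becomes the tensor product of these isometries. No equivariance is required here. The first part of Lemma~\ref{lem:regroup} gives a local isomorphism to a chain with sites $K_j$, and $\Omega_j$ becomes a unit vector in $K_j$. Let $\psi$ be the pullback of the product state $\bigotimes_j\Omega_j$. It is short-range entangled by definition.

It remains to see that $\psi$ is invariant. Let $a$ be an element of the algebra $E_{ik}$ of the stacked chain, and let $\iota$ be the sum, over all paths, of the tensor products of the $\iota_j$. Then
\[
\psi(a)=\langle\Omega,\ \iota^*a\,\iota\ \Omega\rangle,\qquad\Omega:=\Omega_i\otimes\dots\otimes\Omega_k .
\]
Here $\iota^*a\,\iota$ is diagonal in the end labels $x$ and $y$, and it acts as the identity on the outer factors $N_i(x)^*$ and $N_k(y)$. Since $\iota$ is a morphism of bundles, replacing $a$ by $(\alpha\otimes\gamma)_g(a)$ conjugates this operator by the action of $g$ on $\bigotimes_{j=i}^k\bigoplus_xN_j(x)^*\otimes N_j(x)$. This action fixes $\Omega$, so $\psi$ is invariant.
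\end{proof}

\appendix

\section{Borel cohomology of compact Lie groups}\label{sec:borel}

Let $X$ be a finite $G$-set. The cochains on $X$ used in Section~\ref{sec:symmetries} compute Moore's cohomology $\h^n(G,\T^X)$ with coefficients in the $G$-module $\T^X$. We use the following standard results.

\begin{enumerate}[(1)]
\item Let $c$ be a Borel 2-cocycle with values in $\T^X$. Then the corresponding group extension $\hat G$ of $G$ by $\T^X$ is a compact topological group, whose Borel structure is that of $\T^X\times G$. Borel homomorphisms between second countable locally compact groups are continuous \cite{Mackey,Moore}.
\item Shapiro's lemma: for an open subgroup $K\subseteq G$, restriction to $K$ and evaluation at the base point give an isomorphism $\h^n(G,\T^{G/K})\cong\h^n(K,\T)$ \cite{Moore}.
\item For a compact Lie group $K$ and $n\geq1$, there is a natural isomorphism $\h^n(K,\T)\cong\h^{n+1}(BK,\Z)$ \cite{Wigner,AM}.
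\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
We may assume that $c$ is normalized. The group $\hat G$ in (1) is the set $\T^X\times G$ with the product
\[
(t,g)(t',h)=\big(x\mapsto t(hx)\,t'(x)\,c(g,h;x),\ gh\big).
\]
For a $c$-bundle $N$, we let $(t,g)$ act on $N(x)$ by $t(x)u_g(x)$. This is a Borel, hence continuous, representation of $\hat G$ on $\bigoplus_xN(x)$. In this way, $c$-bundles correspond to the unitary representations of $\hat G$ whose weights for the torus $\T^X$ are exactly the coordinate characters $t\mapsto t(x)$. The trace of $(t,g)$ is $\sum_{gx=x}t(x)\chi_N(g;x)$. Thus (a) follows from the character theory of compact groups.

By the Peter--Weyl theorem, the coordinate character of a point $x$ occurs in some irreducible representation of $\hat G$. The weights of this representation are the coordinate characters of the orbit of $x$, all with the same multiplicity. Taking suitable direct sums over the orbits, we obtain a $c$-bundle with fibres of constant dimension. Multiplying its unitaries by a 1-cochain gives a bundle with the same fibres for any cohomologous cocycle.

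Since $G/G_0$ is finite, there are only finitely many $G$-sets with at most $m$ elements, up to isomorphism. For each of them, $\h^2(G,\T^X)$ is a finite direct sum of groups $\h^3(BK,\Z)$ by (2) and (3). These groups are finitely generated and rationally trivial, hence finite. So only finitely many dimensions are needed, and any common multiple $D$ of them proves (b).
\end{proof}

\end{document}
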